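\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}
\title{The linear Erd\H os--Heilbronn problem in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove Sun's conjecture on the linear extension of the Erd\H os--Heilbronn conjecture. More strongly, we show that the lower bound of Feh\'er and Nagy, truncated at the characteristic, holds over every field, apart from one explicit family and finitely many sporadic cases, in which it fails by one. We exhibit three sporadic cases. We also determine, up to an absolute constant factor, the least number of sums for every pattern of repeated coefficients.
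\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper is about the number of values that a linear form takes when its variables are distinct elements of a given set. Throughout, $\F$ is a field of characteristic $p$, with $p=\infty$ in characteristic zero, and $A\subset\F$ has $n$ elements.

\subsection{Known results}
Dias da Silva and Hamidoune \cite{DH}, settling a problem of Erd\H os and Heilbronn, proved that at least $\min\{p,h(n-h)+1\}$ elements are sums of $h$ distinct elements of $A$. Sun \cite{Sun,SZ} predicted that coefficients make almost no difference.

\begin{conjecture}[Sun]\label{conj}
Let $u_1,\dots,u_h\in\F\setminus\{0\}$ and $p\ne h+1$. Then
\[
\Big|\Big\{\sum_{i=1}^hu_ix_i: x_1,\dots,x_h\in A\text{ distinct}\Big\}\Big|\ge\min\{p-\delta,\ h(n-h)+1\},
\]
where $\delta=1$ if $h=2$ and $u_1+u_2=0$, and $\delta=0$ otherwise.
\end{conjecture}

Sun and Zhao \cite{SZ} proved this for $p\ge h(3h-5)/2$, and for all $p$ with $p-\binom h2$ in place of $p-\delta$.

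It is convenient to pad the coefficients with zeros. For $u\in\F^n$ put
\[
S=S(u,A)=\Big\{\sum_{i=1}^nu_ix_i:(x_1,\dots,x_n)\text{ is an ordering of }A\Big\}.
\]
Let $k_0\ge k_1\ge\dots\ge k_t>0$ be the multiplicities of the values taken by the coordinates of $u$, and set
\[
k=n-k_0,\qquad d=d(u)=\sum_{i<j}k_ik_j,\qquad \sigma=\sum_iik_i .
\]
Thus $d$ counts the pairs of unequal coordinates. It is also the dimension of a partial flag manifold, and by computing the degree of this manifold Feh\'er and Nagy \cite[Section 4]{FN} proved that
\begin{equation}\label{FN}
|S|\ge d+1\qquad\text{if }d<p.
\end{equation}
For $d\ge p$ they treated pairwise distinct coefficients, obtaining at least $p$ sums when $n>3$ and $p\le\binom n2$.

For pairwise distinct coefficients in characteristic zero, Carpenter, Defant and Kravitz \cite{CDK} recently proved $|S|\ge cn^3$. The real case was found independently by Pohoata \cite{Po}. Related anticoncentration estimates for real vectors with repeated coordinates are due to Hunter, Pohoata and Zhu \cite{HPZ}.

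\subsection{New results}
The natural extension of \eqref{FN} to all $p$ is
\begin{equation}\label{bound}
|S|\ge\min\{p,d+1\}.
\end{equation}
There is one evident obstruction. We say that $u$ is of \emph{root type} if $p\ne2$ and $u$ is a rearrangement of $(c+b,c-b,c,\dots,c)$ with $b\ne0$. Then $d=2n-3$, and $S$ is a translate of $b\cdot((A-A)\setminus\{0\})$. So \eqref{bound} fails over $\F_p$ as soon as $2n-2>p$. For $A=\F$ this exception appears in the work of G\'acs, H\'eger, Nagy and P\'alv\"olgyi \cite{GHNP}. We call $u$ \emph{critical} if
\[
\sum_{j:\,u_j\ne u_i}\frac1{u_i-u_j}=0\qquad\text{for every }i.
\]

\begin{theorem}\label{main}
For all $u$ and $A$ we have $|S|\ge\min\{p-1,d+1\}$. Moreover $|S|\ge\min\{p,d+1\}$, unless $u$ is of root type, or $d=p$ and $u$ is critical.
\end{theorem}

\begin{theorem}\label{sun}
Conjecture \ref{conj} is true.
\end{theorem}

The bound $d+1$ is attained when $u$ takes two values and $A$ is an arithmetic progression. When $u$ takes many values there are far more sums.

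\begin{theorem}\label{order}
There is an absolute constant $c>0$ such that $|S|\ge\min\{p,cn\sigma\}$ for all $u$ and $A$.
\end{theorem}

This is optimal up to the constant for every pattern of multiplicities with $t\ge1$ and every $p\ge n$. Indeed, if the value $i$ has multiplicity $k_i$ and $A=\{0,\dots,n-1\}$, then $|S|\le\min\{p,n\sigma\}$. For distinct coefficients $\sigma=\binom n2$. So the cubic bound of \cite{CDK,Po} extends to positive characteristic, and one gets $p$ sums for primes up to a constant multiple of $n^3$, instead of $\binom n2$.

The second exception in Theorem \ref{main} cannot be removed. Call $(u,A)$ \emph{sporadic} if \eqref{bound} fails and $u$ is not of root type. Permuting the coordinates of $u$, or applying invertible affine maps of $\F$ to these coordinates and to $A$, changes $S$ only by an affine map. We regard the resulting pairs as equivalent.

\begin{theorem}\label{spor}
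Every sporadic pair is equivalent to one defined over the prime field. Over all fields together there are only finitely many sporadic pairs up to equivalence, and they occur for $p=11$, $13$ and $17$.
\end{theorem}

We do not determine the complete list of sporadic pairs.

The identity behind \eqref{FN} uses the lowest term of the Taylor expansion of the Vandermonde determinant at $u$. The main new point is that the higher terms can be controlled as well, by a short argument with elementary symmetric polynomials. Theorems \ref{main}--\ref{order} need no outside result except the Cauchy--Davenport inequality. The finiteness in Theorem \ref{spor} also uses theorems of Green and of Grynkiewicz.

\section{Warmup: the Taylor expansion of the Vandermonde determinant}
We first collect some elementary facts. Since $2d=\sum_ik_i(n-k_i)$, and every unequal pair involves one of the $k$ positions not carrying the most frequent value,
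\begin{equation}\label{dk}
nk/2\le d\le nk.
\end{equation}
If $u$ is not constant, then $d\ge k_0k\ge n-1$. If $k\ge2$ and $n\ge4$, then
\begin{equation}\label{d2}
d\ge2(n-2),
\end{equation}
because the positions split into two groups of size at least two with no value in common. If $I$ is a set of positions and $A'\subset A$ has $|I|$ elements, then
\[
S(u,A)\supset S(u|_I,A')+S(u|_{I^c},A\setminus A').
\]
We use the Cauchy--Davenport inequality $|X+Y|\ge\min\{p,|X|+|Y|-1\}$, valid for finite nonempty subsets of any field.

Put $\omega=\sum u_ix_i$ and
\[
G(y)=\prod_{i<j,\ u_i\ne u_j}(u_j-u_i+y_j-y_i)=G_0+G_1+\dots+G_d,
\]
where $G_r$ is homogeneous of degree $r$ in $y_1,\dots,y_n$. The following lemma is a form of the polynomial method of \cite{ANR}. The sum in its proof is the localization sum for the flag manifold used in \cite{FN}, where derivatives of the Vandermonde determinant also appear in the case of distinct coefficients.

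\begin{lemma}\label{crit}
Suppose that $n\le p$, $m<p$, $0\le m\le d$ and $G_{d-m}\ne0$. Then, as a function on the orderings of $A$, $\omega^m$ is not equal to any polynomial of degree less than $m$. In particular $|S|\ge m+1$.
\end{lemma}
\begin{proof}
Let $N=\binom n2$ and $V(y)=\prod_{i<j}(y_j-y_i)=\sum_\gamma\sgn(\gamma)y^\gamma$, where $\gamma$ runs over the rearrangements of $(0,\dots,n-1)$. Write $A=\{a_1,\dots,a_n\}$, and let $\int f$ be the sum of $f(x)/V(x)$ over all orderings $x$ of $A$. For a monomial, $\int x^\alpha=\det(a_j^{\alpha_i})/V(a)$. If $|\alpha|\le N$, this is $\sgn(\alpha)$ when $\alpha$ is one of the $\gamma$, and zero otherwise. In particular $\int f=0$ whenever $\deg f<N$.

The part of degree $N-m$ of $V(u+y)$ is $G_{d-m}\prod_{i<j,\,u_i=u_j}(y_j-y_i)\ne0$. Choose a monomial $y^\beta$ occurring in it, with coefficient $c_\beta\ne0$. All $\beta_i$ are less than $n$. In multi-index notation,
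\[
c_\beta=\sum_{\gamma\ge\beta}\sgn(\gamma)\frac{\gamma!\,u^{\gamma-\beta}}{\beta!\,(\gamma-\beta)!},
\qquad
\int x^\beta\omega^m=\sum_{\gamma\ge\beta}\sgn(\gamma)\frac{m!\,u^{\gamma-\beta}}{(\gamma-\beta)!}.
\]
As $\gamma!=0!\,1!\cdots(n-1)!$ for every $\gamma$, and none of these factorials is zero in $\F$, we get $\int x^\beta\omega^m\ne0$. On the other hand $\int x^\beta f=0$ if $\deg f<m$. This proves the first claim. If $|S|\le m$, then $\phi(\omega)=0$ on all orderings for some monic $\phi$ of degree $m$, contradicting it.
\end{proof}

Since $G_0\ne0$, and $n\le d+1$ for nonconstant $u$, the case $m=d$ recovers \eqref{FN}. The next term is
\begin{equation}\label{G1}
G_1=G_0\sum_iy_i\sum_{j:\,u_j\ne u_i}\frac1{u_i-u_j},
\end{equation}
which vanishes exactly when $u$ is critical.

\section{Small primes}
In this section we prove Theorem \ref{main}. Let $e_m$ denote the $m$-th elementary symmetric polynomial.

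\begin{lemma}\label{smooth}
Let $0\le m\le k<p$ and $v\in(\F\setminus\{0\})^k$. Then $e_m(v+z)$ has a nonzero term of degree at most one in $z_1,\dots,z_k$.
\end{lemma}
\begin{proof}
Let $v^l$ be $v$ with its $l$-th coordinate omitted. For $m\ge1$ the coefficient of $z_l$ is $e_{m-1}(v^l)$. Suppose that $m\ge2$ and that these all vanish. Their sum is $(k-m+1)e_{m-1}(v)$, so $e_{m-1}(v)=0$. From $e_{m-1}(v)=e_{m-1}(v^l)+v_le_{m-2}(v^l)$ we get $e_{m-2}(v^l)=0$ for all $l$. Repeating the argument leads to $e_0=0$, which is absurd. The cases $m\le1$ are trivial.
\end{proof}

\begin{proposition}\label{key}
Suppose that $p\ne2$, $n\le p$, $k_0\ge2$, $k\ge2$, and that $u$ is not of root type. Then $G_r\ne0$ for $2\le r\le k+1$.
\end{proposition}
\begin{proof}
We may assume that $u=(0,\dots,0,v_1,\dots,v_k)$ with all $v_l\ne0$. Write $z_l=y_{k_0+l}$ and $E_b=e_{k-b}(v+z)$. Then
\[
G=G'(z)\prod_{i=1}^{k_0}\prod_{l=1}^k(v_l+z_l-y_i)=G'(z)\prod_{i=1}^{k_0}\sum_{b=0}^k(-y_i)^bE_b(z),
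\]
where $G'(0)\ne0$. View $G$ as a polynomial in $y_1,\dots,y_{k_0}$. The coefficient of $y_1^ay_2^b$ is $\pm UE_aE_b$, where $U=G'E_0^{k_0-2}$ has nonzero constant term. Suppose that $G_r=0$. Then
\begin{equation}\label{van}
\text{the part of degree $r-a-b$ of $UE_aE_b$ is zero for all }0\le a,b\le k.
\end{equation}

Let $\nu(b)$ be the least degree of a term of $E_b$. By Lemma \ref{smooth} it is $0$ or $1$, and $\nu(0)=\nu(k)=0$. Put $T=\{b+\nu(b):0\le b\le k\}$. Then $0,k\in T$, and \eqref{van} gives $r\notin T+T$. By the definition of $T$,
\begin{equation}\label{gap}
\text{if $1\le b\le k$ and $b\notin T$, then $\nu(b-1)=0$ and $\nu(b)=1$.}
\end{equation}

We have $r-1\in T$. This is clear if $r=k+1$, and otherwise it follows from \eqref{gap} because $r\notin T$. Hence $1\notin T$, and so $r\ge3$. By \eqref{gap}, $\nu(1)=1$ and $2\in T$. Therefore $r-2\notin T$, and \eqref{gap} gives $\nu(r-3)=0$.

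Now take $(a,b)=(1,r-3)$ in \eqref{van}. The polynomial $W=UE_0E_{r-3}$ has constant term $W_0\ne0$, and as a power series
\[
UE_1E_{r-3}=W\sum_l\frac1{v_l+z_l}=W\Big(\sum_l\frac1{v_l}-\sum_l\frac{z_l}{v_l^2}+\sum_l\frac{z_l^2}{v_l^3}-\cdots\Big).
\]
Here $\sum1/v_l=0$, because $\nu(1)=1$. If $W_1$ is the linear part of $W$, the vanishing of the quadratic part reads
\[
W_0\sum_l\frac{z_l^2}{v_l^3}=W_1\sum_l\frac{z_l}{v_l^2}.
\]
The quadratic form on the left has rank $k$, and the one on the right has rank at most two. Thus $k=2$ and $v_1+v_2=0$. This says that $u$ is of root type, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{FN} we may assume that $p\le d$. If $u$ is of root type, then $|S|=|A-A|-1\ge\min\{p-1,2n-2\}$, as required. If $k=1$, then $|S|=n=d+1$. Assume from now on that $k\ge2$ and that $u$ is not of root type.

\emph{The primes $2$ and $3$.} Here \eqref{bound} always holds. For $p=2$, exchange the elements assigned to two unequal coordinates. Let $p=3$. It suffices to find three coordinates that yield three sums. Two equal coordinates and a different one do so. If all coordinates are distinct, some three of them are not of root type, because in characteristic $3$ a triple of distinct elements is of root type exactly when its sum is zero. Such a triple is not critical, so Lemma \ref{crit} applies to it with $d=3$ and $m=2$.

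Now let $p\ge5$.

\emph{The case $d=p$.} By \eqref{dk} we have $n\le p$. Also $k_0\ge2$, since $\binom n2$ is never a prime greater than $3$. Proposition \ref{key} gives $G_2\ne0$, so $|S|\ge p-1$ by Lemma \ref{crit}. If $u$ is not critical, then $G_1\ne0$ and $|S|\ge p$.

\emph{The case $d>p$.} We prove $|S|\ge p$ by induction on $n$. Delete one coordinate carrying a most frequent value. The resulting vector $u'$ has $d(u')=d-k$.

Suppose first that $d(u')>p$. Then $u'$ is not of root type. Otherwise its middle value $c$ would occur at least three times, the deleted coordinate would equal $c$, and $u$ would be of root type. So the induction hypothesis, or the case $k=1$, applies to $u'$.

Suppose next that $d(u')\le p$. Then $r=d-p+1$ satisfies $2\le r\le k+1$. We also have $n\le p$. This is trivial for $n\le5$. For $n\ge6$ every multiplicity in $u'$ is at most $n-3$, so \eqref{d2} gives $p\ge d(u')\ge2(n-3)\ge n$. By Lemma \ref{crit} with $m=p-1$, it remains to show that $G_r\ne0$.

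If $k_0\ge2$, this is Proposition \ref{key}. If $k_0=1$, then $d(u')=\binom{n-1}2\ne p$. Hence $\binom{n-1}2<p$, which gives $r\le n-1$ and $n<p$. Let $P(z)=\prod_j(z-u_j)$. The coefficient of $y_i^r$ in $G$ is a nonzero multiple of the derivative $P^{(r+1)}(u_i)$. The polynomial $P^{(r+1)}$ is nonzero and has degree less than $n$, so it cannot vanish at all the $u_i$.
\end{proof}

\section{The conjecture of Sun}
\begin{proof}[Proof of Theorem \ref{sun}]
The claim is trivial for $n\le h$, so let $n>h$. The set in question is $S(u,A)$ for $u=(u_1,\dots,u_h,0,\dots,0)$, and
\[
d=h(n-h)+d(u_1,\dots,u_h).
\]
If $\delta=1$ or $h(n-h)\le p-2$, the first bound of Theorem \ref{main} suffices. So let $\delta=0$ and $h(n-h)\ge p-1$, and suppose that $|S|<p$. Theorem \ref{main} leaves two possibilities.

Suppose that $u$ is of root type, with values $c$ and $c\pm b$. Then $|A-A|\le p$, so $n\le p$. Since $\delta=0$, we have $c\ne0$. Hence exactly one coordinate of $u$ is zero, and $h=n-1$. Now $p-1\le h(n-h)=h\le p-1$, contrary to $p\ne h+1$.

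Suppose that $d=p$ and $u$ is critical. Then $d(u_1,\dots,u_h)\le1$, so either $h=2$ or $u_1=\dots=u_h$. If $h=2$, criticality at a zero coordinate gives $u_1+u_2=0$, contrary to $\delta=0$. If $u_1=\dots=u_h$, criticality says that $p$ divides both $h$ and $n-h$, whose product is $p$. This is impossible.
\end{proof}

\section{The order of magnitude}\label{sec:order}
We write $f\ll g$ or $f=O(g)$ if $|f|\le Cg$ with an absolute constant $C$.

We shall build large subsets of $S$ in steps. At each stage a set $I$ of positions and a set $A'\subset A$ of the same size are \emph{used}, and we have a set $Z$ such that a translate of $Z$ lies in $S(u|_I,A')$. A \emph{swap} takes two unused positions $i,j$ and two unused elements $a,a'$, marks them as used, and replaces $Z$ by $Z+\{0,b\}$, where $b=(u_i-u_j)(a-a')$. It increases $|Z|$ by
\[
\Delta_Z(b)=|(Z+b)\setminus Z|.
\]
Note that $\Delta_Z(b+b')\le\Delta_Z(b)+\Delta_Z(b')$.

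Disjoint swaps are also used in \cite{CDK,Po}. Choosing them greedily with the help of this subadditivity is an idea of Erd\H os--Heilbronn \cite{EH} and Olson \cite{Ol}. The first half of the next proof is a sum-product estimate of a kind known over $\F_p$ from Bourgain \cite{Bo}.

\begin{lemma}\label{grow}
Let $X,Y,Z\subset\F$ be finite, with $|X|,|Y|\ge2$ and $1\le|Z|\le p/2$. Then some $b\in B=(X-X)(Y-Y)$ satisfies
\[
\Delta_Z(b)\ge\tfrac1{52}\min\{|Z|,|X||Y|\}.
\]
\end{lemma}
\begin{proof}
Put $m=|X||Y|$ and $M=\min\{p,m\}$. By Lemma \ref{dir} in the appendix, $X\times Y$ determines $D\ge\min\{p,m/2\}$ directions. One of them, spanned by some $(x_0,y_0)\in(X-X)\times(Y-Y)$, is determined by at most $m^2/D$ ordered pairs of distinct points. By Cauchy--Schwarz, the form $y_0x-x_0y$ takes at least $m^2/(m+m^2/D)\ge M/3$ values on $X\times Y$. Their differences lie in $E=B+B$. Since also $|E|\ge2$, we get $|E|-1\ge M/6$.

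Let $h=\lceil12|Z|/M\rceil$. By Cauchy--Davenport the $h$-fold sumset $hE$ has at least $2|Z|$ elements. As $\sum_e|Z\cap(Z+e)|\le|Z|^2$, some $e\in hE$ has $\Delta_Z(e)\ge|Z|/2$. This $e$ is a sum of $2h$ elements of $B$, and one of them has
\[
\Delta_Z(b)\ge\frac{|Z|}{4h}\ge\frac{\min\{|Z|,M\}}{52}=\frac{\min\{|Z|,m\}}{52}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
If \eqref{bound} fails, then by Theorem \ref{main} we have $|S|=p-1$, and either $d=p$, or $u$ is of root type with $n\le|A-A|=p$. In both cases $|S|\ge d/2$. So by \eqref{dk} we always have
\begin{equation}\label{start}
|S|\ge\min\{p,nk/4\}.
\end{equation}
We may therefore assume that $\sigma>16k$.

Partition the positions into layers, where layer $j$ contains one position for each value of multiplicity at least $j$. The layers have sizes $\ell_1\ge\ell_2\ge\cdots$, with $\sum(\ell_j-1)=k$ and $\sum\binom{\ell_j}2=\sigma$. Call layer $j$ large if $\ell_j\ge16$. The other layers contribute at most $8k$ to $\sigma$. Hence layer $1$ is large, and the sum of $\ell_j^2$ over the large layers is at least $\sigma$.

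List the positions layer by layer and deal them cyclically into four sets $I_1,\dots,I_4$. Each of these receives at least $\lfloor n/4\rfloor$ positions, of which at least $\lfloor\ell_j/4\rfloor$ are in layer $j$. Split $A$ into sets $A_1,\dots,A_4$ of the same sizes.

Start from $Z=S(u|_{I_1},A_1)$. Since $u|_{I_1}$ takes at least $\lfloor\ell_1/4\rfloor$ values, \eqref{start} gives $|Z|\ge p$ or $|Z|\gg n\ell_1$. For each large layer $j$, perform $\lfloor\ell_j/16\rfloor$ swaps, with positions from that layer in $I_2$ and elements from $A_2$. This uses at most half of those positions and at most half of $A_2$. So we can apply Lemma \ref{grow}, with $X$ the unused part of $A_2$ and $Y$ the values at the unused positions of the layer in $I_2$. As long as $|Z|\le p/2$, each swap in layer $j$ can be chosen to add $\gg n\ell_j$ elements.

We end with $|Z|\gg n\sigma$ or $|Z|>p/2$. The same construction on $I_3,I_4$ gives a set $Z'$ with the same property, and $S$ contains a translate of $Z+Z'$. If both sets have more than $p/2$ elements, then $|S|\ge p$ by Cauchy--Davenport. Otherwise $|S|\gg n\sigma$.
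\end{proof}

\section{The sporadic pairs}
This section proves Theorem \ref{spor}.

\subsection{Three examples}
Consider the following pairs over $\F_p$.
\[
\begin{array}{c|l|l}
p&u&A\\ \hline
11&(1,-2,-2,0,0,0)&\{0,1,3,4,5,9\}\\
13&(1,2,3,3,0,0)&\{1,3,4,9,10,12\}\\
17&(1,-2,-2,0,0,0,0,0)&\{1,2,4,8,9,13,15,16\}
\end{array}
\]
In each case $d=p$ and $u$ is not of root type, so it suffices to show that $0\notin S$. The nonzero elements of $A$ are the nonzero squares. Hence a solution of $\omega=0$ with $x_1\ne0$ can be scaled to have $x_1=1$.

For $p=11$ and $p=17$ the equation becomes $x_2+x_3=6$ and $x_2+x_3=9$, respectively. The only pairs of distinct elements of $A$ with these sums are $\{1,5\}$ and $\{1,8\}$, and both contain $x_1$. For $p=11$ the case $x_1=0$ is impossible because $-1$ is not a square.

For $p=13$ the equation becomes $x_3+x_4=4+8x_2$. For $x_2=3,4,9,10,12$ the right side is $2,10,11,6,9$. The only representations of these numbers by two distinct elements of $A\setminus\{1\}$ are $2=3+12$, $6=9+10$ and $9=10+12$, and each uses $x_2$.

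\subsection{Reduction to the prime field}
Let $(u,A)$ be sporadic, with most frequent value $0$. The proof of Theorem \ref{main} shows that
\[
d=p\ge5,\quad |S|=p-1,\quad n\le p,\quad k_0\ge2,\quad k\ge2,\quad G_2\ne0,
\]
and that $u$ is critical. Criticality at $0$ gives $t\ge2$, since otherwise $p$ would divide $k$. It also gives $k\ge3$, since otherwise $u$ would be of root type.

The next argument uses remainders of $z^p$, in the spirit of R\'edei \cite{Re}.

\begin{lemma}\label{prime}
Every sporadic pair is equivalent to one with $u\in\F_p^n$ and $A\subset\F_p$.
\end{lemma}
\begin{proof}
Normalize so that $0,1\in A$ and so that $0,1$ are values of $u$. Let $\psi$ and $\rho$ be the remainders of $z^p$ modulo $\prod_{s\in S}(z-s)$ and $\prod_{a\in A}(z-a)$. On the orderings of $A$ we have
\[
\psi(\omega)=\omega^p=\sum_iu_i^p\rho(x_i).
\]
Let $m=\deg\psi\le p-2$. If $m\ge n$, this identity expresses $\omega^m$, and hence $\omega^{p-2}$, by a polynomial of lower degree. That contradicts Lemma \ref{crit}, so $m\le n-1$.

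Delete two positions carrying the two most frequent values. The remaining vector $u'$ still takes at least three values: either $k_1\ge2$, or $t=k\ge3$. So $n-2\le d(u')<p$ by \eqref{dk}, and $u'$ yields at least $n-1$ sums by \eqref{FN}. Swapping at the deleted positions, we find $b\ne0$ and at least $n-1$ elements $s$ with $s,s+b\in S$. All of them are roots of $\psi(z+b)-\psi(z)-b^p$. If $m\ge2$, this polynomial has degree exactly $m-1\le n-2$, which is impossible.

Thus $\psi(z)=\alpha z+\beta$, and $S-S$ lies in the additive group of roots of $z^p-\alpha z$. This group has at most $p$ elements and contains every $(u_i-u_j)(a-a')$. In particular it contains $1$, all $u_i$ and all of $A$. So it is $\F_p$, and the lemma follows.
\end{proof}

From now on $\F=\F_p$, and it remains to bound $p$. We first bound $k$, and then bound $p$ for each fixed $k$. For $Z\subset\F_p$ write $\widehat Z(\xi)=\sum_{z\in Z}e^{2\pi i\xi z/p}$. Intervals of integers are read modulo $p$.

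\subsection{Bounding $k$}
Suppose that $(u,A)$ is sporadic and $k$ is sufficiently large. We show that the values of $u$ are proportional to a few small integers, and that this contradicts criticality.

By \eqref{dk}, $nk/2\le p\le nk$. Theorem \ref{order} then gives $\sigma\ll k$. So at least half of the sum $k=\sum_{i\ge1}k_i$ comes from boundedly many indices, whence $k_1\gg k$ and $k_0\gg n$. Let the values of multiplicity $k_0$ and $k_1$ be $0$ and $1$.

We build sets $Z$ as in Section \ref{sec:order}, with one more operation. Given a set $T$ of unused elements, an unused position with value $\lambda$, and $|T|-1$ unused positions with value $0$, we may use them all and replace $Z$ by $Z+\lambda T$.

Let a used position \emph{cost} $k$ if its value is $0$, and $n$ otherwise. If the total cost is $\kappa>0$, the vector $u'$ on the unused positions satisfies $p-\kappa\le d(u')<p$. By \eqref{FN} it yields at least $p-\kappa+1$ sums. Since $S\ne\F_p$, Cauchy--Davenport gives
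\begin{equation}\label{cost}
|Z|<\kappa.
\end{equation}

\emph{Step 1: a quarter of $A$ lies in a short progression.}
Take two disjoint sets of positions, each with $\lfloor k_0/4\rfloor$ zeros and $\lfloor k_1/4\rfloor$ ones, and assign disjoint subsets of $A$ to them. By \eqref{FN} they yield sets $Z,Z'$ of size $\gg p$. Keep $Z'$ aside, and enlarge $Z$ by $\lfloor k_1/4\rfloor$ swaps between the values $0$ and $1$, always with the largest possible gain. Throughout, $|Z|+|Z'|\le p$, and at least $n/4$ elements remain unused.

Some swap gains at most $p/\lfloor k_1/4\rfloor\ll n$. At that moment we have $|Z|=\alpha p$ with $\alpha(1-\alpha)\gg1$, and a set $A_0\subset A$ with $|A_0|\ge n/4$ such that
\[
\Delta_Z(b)\ll n\qquad\text{for all }b\in A_0-A_0.
\]
Let $E$ be the $\lfloor\varepsilon k\rfloor$-fold sumset of $A_0-A_0$, where $\varepsilon>0$ is a small absolute constant. Then $\Delta_Z\le\alpha(1-\alpha)p/2$ on $E$ by subadditivity, and $|E|\gg p$ by Cauchy--Davenport. Therefore
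\[
\frac1p\sum_{\xi\ne0}|\widehat Z(\xi)|^2\widehat E(\xi)=\sum_{e\in E}|Z\cap(Z+e)|-\alpha^2p|E|\ge\frac{\alpha(1-\alpha)}2\,p|E|\gg p^2.
\]
By Cauchy--Schwarz and Parseval, $\frac1p\sum_\xi|\widehat Z(\xi)\widehat E(\xi)|\le p$. So $|\widehat Z(\xi)|\gg p$ for some $\xi\ne0$. Since $|e^{2\pi i\xi b/p}-1|\,|\widehat Z(\xi)|\le2\Delta_Z(b)$, each $\xi b$ with $b\in A_0-A_0$ is represented by an integer of size $O(n)$. After an affine change of $A$ we may assume that $A_0\subset[-Cn,Cn]$, with $C$ absolute.

\emph{Step 2: a cheap dense subset of an interval.}
Put $m=\lceil\log k\rceil$ and begin a new construction, using only the values $0,1$ and elements of $A_0$. Start with $Z=T$ for a set $T\subset A_0$ of size $\lceil n/k\rceil$, at cost at most $2n$. Then apply Lemma \ref{grow} repeatedly with $Y=\{0,1\}$. During $O(m)$ swaps the cost is $O(mn)=o(p)$, so $|Z|\le p/2$ by \eqref{cost}, and at least $n/8$ elements of $A_0$ remain unused. Each swap thus adds at least $\min\{|Z|,n/4\}/52$ elements. After $O(m)$ swaps we have, at cost $O(mn)$,
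\[
|Z|\ge mn,\qquad Z\subset[-L,L],\qquad L\ll mn.
\]
Let $A_1$ be the unused part of $A_0$. Every value of $u$ still has an unused position, and $\gg n$ zero positions are unused. Each of the next two steps starts from this stage.

\emph{Step 3: $t\ll\sqrt m$.}
Take $t'=\min\{t,m\}$ unused positions with distinct values, and perform $\lfloor t'/4\rfloor$ swaps among them. By Lemma \ref{grow} each can be chosen to add $\gg t'n$ elements, while the total cost remains $O(mn)$. By \eqref{cost}, $t'^2\ll m$. As $m$ is large, $t'=t$.

\emph{Step 4: the values are fractions of small height.}
Let $\lambda\ne0$ be a value of $u$. Suppose that $T\subset A_1$, $|T|\le m$, and that the sets $Z+\lambda a$ with $a\in T$ are pairwise disjoint. We can build $Z+\lambda T$ at cost $O(mn)$, so $|T|\ll1$ by \eqref{cost}. For a maximal such $T$ we have $\lambda A_1\subset\lambda T+[-2L,2L]$. So one translate of $[-2L,2L]$ contains $\gg n$ elements of $\lambda A_1$.

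Subtracting one of them from all of them, we obtain $\gg n$ points of the lattice
\[
\{(x,y)\in\Z^2:y\equiv\lambda x\bmod p\}
\]
in the box $|x|\le2Cn$, $|y|\le4L$. These points have distinct first coordinates and include the origin. The lattice has determinant $p$. If the points were not collinear, Pick's formula would bound their number by $2+O(nL/p)=2+O(mn/k)=o(n)$. So they are all multiples of one lattice vector $(x,y)$. As there are $\gg n$ of them, $0<|x|\ll1$ and $|y|\ll m$.

\emph{Step 5: the contradiction.}
By Step 4, after multiplying $u$ by a bounded positive integer, its values are represented by distinct integers $v_0,\dots,v_t$ of size $O(m)$. Let $v_s$ be the largest. By criticality $p$ divides the positive integer
\[
\sum_{i\ne s}k_i\prod_{j\ne i,s}(v_s-v_j).
\]
By Step 3 this integer is at most $n\cdot O(m)^t=nk^{o(1)}<p$. This contradiction shows that $k$ is bounded.

\subsection{Bounding $p$ for fixed $k$}
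We use two known results.

\smallskip
\emph{Green's removal lemma} \cite[Theorem 1.5]{Gr}. Fix $k\ge3$ and let $p\to\infty$. If $x_1+\dots+x_k=0$ has $o(p^{k-1})$ solutions with $x_i\in X_i\subset\F_p$, then all solutions can be destroyed by removing $o(p)$ elements from each $X_i$.

\smallskip
\emph{Grynkiewicz's theorem} \cite[Theorem 1.3]{Gy}. Let $X,Y\subset\F_p$ be nonempty, with $|X|\ge|Y|$ and $X+Y\ne\F_p$. Suppose that
\[
|X+Y|=|X|+|Y|+r\le\min\{|X|+1.0527|Y|-3,\ p-9(r+3)\}.
\]
Then $X$ and $Y$ lie in arithmetic progressions with the same difference, of sizes at most $|X|+r+1$ and $|Y|+r+1$.

\smallskip
Suppose that there are sporadic pairs with a fixed $k\ge3$ and $p\to\infty$. Then $n=p/k+o(p)$. Let $u_1,\dots,u_k$ be the nonzero coordinates, and let $c\notin S$. Every solution of $u_1x_1+\dots+u_kx_k=c$ in $A$ has two equal entries, so there are at most $\binom k2p^{k-2}$ solutions. The removal lemma gives sets $X_i\subset u_iA$ of size $p/k+o(p)$ with $c\notin X_1+\dots+X_k$.

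Cauchy--Davenport now forces $|X_1+X_2|\le2p/k+o(p)$, and Grynkiewicz's theorem applies with $r=o(p)$. After dilating $A$, the sets $u_1A$ and $u_2A$ therefore differ in $o(p)$ elements from intervals $J_1$ and $J_2$ of length $n$. Let $\lambda$ be the integer of least absolute value representing $u_2/u_1$. Then $\lambda J_1$ and $J_2$ differ in $o(p)$ elements, so
\[
\Big|\frac{\sin(\pi\lambda n/p)}{\sin(\pi\lambda/p)}\Big|=|\widehat{J_1}(\lambda)|=|\widehat{J_2}(1)|+o(p)=\frac p\pi\sin\frac\pi k+o(p).
\]
The left side is at most $p/(2|\lambda|)$, so $\lambda$ is bounded. Along a subsequence on which $\lambda$ is constant we get $|\sin(\pi\lambda/k)|=|\lambda|\sin(\pi/k)$, which forces $\lambda=\pm1$.

The same argument applies to every $u_i/u_1$. So for large $p$ the values of $u$ are $0$ and $\pm u_1$, and criticality at $0$ gives $k_1=k_2=k/2\ge2$. But then $d=k_1(k_1+2k_0)$ is not prime. This contradiction completes the proof of Theorem \ref{spor}. \qed

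\section{Concluding remarks}
By \eqref{G1}, the term $G_1$ really does vanish for every critical $u$. This is why the case $d=p$ needs arguments beyond Lemma \ref{crit}, and the three examples show that they cannot succeed for all primes. Our proof of finiteness gives no practical bound on $p$, and we do not know whether there are further sporadic pairs. The best constant in Theorem \ref{order} also remains open.

\appendix
\section{Directions over an arbitrary field}
Over $\F_p$ the next lemma follows from the theorem of R\'edei and Sz\H onyi, see \cite{Sz}. We need it for all fields, so we include a proof. It adapts the classical way of bounding the number of invariant lines of a polynomial vector field by its inflection curve, see \cite{Pe}.

\begin{lemma}\label{dir}
A non-collinear set of $m$ points in $\F^2$ determines at least $\min\{p,m/2\}$ directions.
\end{lemma}
\begin{proof}
Let $D$ be the number of directions, and assume that $D<p$. After extending $\F$ and changing coordinates, the points are $(v_i,w_i)$ with distinct $v_i$. Put $z_i=w_i+sv_i\in\F[s]$. The directions correspond to the values of $s$ at which two of the $z_i$ coincide. Let $\Pi(s)$ be the monic polynomial of degree $D$ with these roots, and set
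\[
H(X,s)=\Pi\sum_iv_i\prod_{l\ne i}\frac{X-z_l}{z_i-z_l}.
\]
This is the unique polynomial over $\F(s)$ of degree less than $m$ in $X$ with $H(z_i,s)=v_i\Pi$ for all $i$.

We claim that $H\in\F[s][X]$. Its coefficients can have poles only at the roots of $\Pi$. Let $s_0$ be a root and $R$ the local ring of $\F[s]$ at $s_0$. For each value $c$ of the $z_i(s_0)$, put $f_c=\prod_{z_i(s_0)=c}(X-z_i)$. These monic polynomials are pairwise comaximal in $R[X]$. So some element of $R[X]$ of degree less than $m$ is congruent to $(X-c)\Pi/(s-s_0)$ modulo $f_c$ for every $c$. Since $z_i-c=v_i(s-s_0)$ when $z_i(s_0)=c$, this element takes the value $v_i\Pi$ at $z_i$. It therefore equals $H$, which proves the claim.

By the formula for $H$, the coefficient of $X^j$ has degree at most $D-j$ in $s$. Hence $e=\deg_XH\le D<p$. If $e\le1$, say $H=H_0+H_1X$, then $(z_i-z_l)/(v_i-v_l)=\Pi/H_1$ for all $i\ne l$, and the points are collinear. So $e\ge2$.

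Differentiating $H(z_i,s)=v_i\Pi$ with respect to $s$ and multiplying by $\Pi$, we see that
\[
H\,\partial_XH+\Pi\,\partial_sH-\Pi'H
\]
vanishes at $X=z_1,\dots,z_m$. Since $2\le e<p$, its degree in $X$ is exactly $2e-1$. Hence $m\le2e-1<2D$.
\end{proof}

\end{document}
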